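\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\si}{\sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\mi}{\mathbf{1}}

\title[Quantum modified log-Sobolev and Beckner's inequalities]{Dimension-free equivalence between modified logarithmic Sobolev and Beckner's inequalities for quantum Markovian dynamics}
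\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the modified log-Sobolev inequality implies the quantum Beckner's inequalities of Li and Lu with a universal loss in the constant. More generally, the Beckner constants of a primitive quantum Markov semigroup on a matrix algebra satisfy $\alpha_p\ge c\,\alpha_q$ for all $1\le q\le p\le 2$, where $\alpha_1$ is the modified log-Sobolev constant. The number $c>0$ does not depend on the dimension, the invariant state or the exponents, and no detailed balance condition is assumed.

For trace-symmetric semigroups it is known that $\alpha_p\ge\alpha_1$. We show that this sharp inequality fails for non-tracial states: there is a two-qubit semigroup with GNS detailed balance such that $\alpha_p<\alpha_1=\alpha_2$ for every $p\in(1,2)$.
\end{abstract}

\maketitle

\section{Introduction}

The speed at which a quantum Markov semigroup (QMS) approaches equilibrium depends on the divergence used to measure it. The decay of the relative entropy is governed by the modified log-Sobolev inequality (MLSI), and that of the variance by the Poincar\'e inequality. Between them lie the quantum Beckner's inequalities of Li and Lu \cite{LL}, which govern the decay of noncommutative $L_p$-norms. In this work we ask whether these intermediate quantities can decay much more slowly than the relative entropy.

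\subsection{Classical Beckner's inequality}
For a reversible Markov chain with invariant measure $\pi$ and Dirichlet form $\mc E$, Beckner's inequality \cite{Beckner,BT} with exponent $p\in(1,2]$ reads
\[
\alpha_p\big(\pi[f^p]-\pi[f]^p\big)\le \tfrac p4\,\mc E(f,f^{p-1})\,,\qquad f\ge0\,.
\]
Dividing by $p-1$ and letting $p\to1$ gives the MLSI, whose constant we call $\alpha_1$. The converse is due to Adamczak, Polaczyk and Strzelecki \cite{APS}, who proved $\alpha_p\ge\alpha_1/3$ in this normalization. Gao, Junge, Xu and Zhang \cite{GJXZ} recently reached the optimal bound $\alpha_p\ge\alpha_1$ by writing the $p$-entropy as a positive superposition of entropies of shifted functions. Shifts are also used in \cite{LLWW} to prove monotonicity in the exponent for the dual Beckner's inequalities.

\subsection{Quantum Beckner's inequalities}
Let $\mc P_t=e^{t\mc L}$ be a primitive QMS with invariant state $\si$. The quantum $p$-divergence of \cite{LL} is
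\[
\mc F_{p,\si}(\rho)=\frac{1}{p(p-1)}\Big(\tr\big(\si^{\frac{1-p}{2p}}\rho\,\si^{\frac{1-p}{2p}}\big)^p-1\Big)\,,\qquad \mc F_{1,\si}(\rho)=D(\rho\|\si)\,.
\]
For $p\in[1,2]$, the Beckner constant $\alpha_p(\mc L)$ is the largest number such that
\begin{equation}\label{eq:beck}
\mc F_{p,\si}(\mc P_t^\dag\rho)\le e^{-4\alpha_pt}\,\mc F_{p,\si}(\rho)\qquad\text{for all states $\rho$ and all $t\ge0$}\,.
\end{equation}
Under the KMS detailed balance condition (DBC) this is the definition in \cite{LL}, and $2\alpha_2$ is the spectral gap $\lambda$. The number $\alpha_1$ is the MLSI constant \cite{KT}. Assuming the GNS DBC, Li and Lu \cite[Section 3.3]{LL} proved that $\alpha_p\to\alpha_1$ as $p\to1^+$, with no rate, and that
\begin{equation}\label{eq:LL}
\alpha_p(\mc L)\ge\max\Big\{\frac{1}{2p(2-\log\si_{\min})}\,,\ \frac{p-1}{p}\Big\}\lambda(\mc L)\,,
\end{equation}
where $\si_{\min}$ is the least eigenvalue of $\si$. For $p$ near $1$, this bound can miss $\alpha_1$ by a factor of order $\log\si_{\min}^{-1}$. They observed that the dimension-free argument of \cite{APS} carries over to the maximally mixed state, and left general invariant states open.

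The bound $\alpha_p\ge\alpha_1$ of \cite{GJXZ} is proved for trace-symmetric QMS on finite von Neumann algebras, as a step towards $L_p$-Poincar\'e inequalities; that paper also extends the latter inequalities to the GNS setting. Without the GNS DBC, Gao and Wang \cite{GW} obtained a bound for $\alpha_1$ with the same logarithmic factor as in \eqref{eq:LL}, and Wang \cite{Wang} established the $L_p$-regularity of the Dirichlet forms. We are not aware of a dimension-free bound for $\alpha_p$ in terms of the ordinary (not complete) MLSI constant when $\si$ is not tracial. The obstacle is that $\mc F_{p,\si}$ is then not a superposition of the relative entropies of the shifts $\rho+s\si$.

\subsection{Main results}
Our main result, Theorem \ref{thm:main}, gives a universal constant $c>0$ such that every primitive QMS satisfies
\begin{equation}\label{eq:main}
\alpha_p(\mc L)\ge c\,\alpha_q(\mc L)\,,\qquad 1\le q\le p\le2\,.
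\end{equation}
In particular, $\inf_{1<p\le2}\alpha_p$ and $\alpha_1$ agree up to a universal factor. Under the GNS DBC one has $\alpha_1\ge\lambda/(2(2-\log\si_{\min}))$ \cite[Section 3.2]{LL}. Hence \eqref{eq:main} recovers the first term of \eqref{eq:LL} up to a constant, and it can be better by an arbitrarily large factor (Example \ref{ex:dep}).

In view of the tracial case, one would like to have $\alpha_p\ge\alpha_1$. Theorem \ref{thm:counter} shows that this is false even under the GNS DBC: there is a QMS on $\mathbb C^2\otimes\mathbb C^2$ with
\[
\alpha_p(\mc L)<\alpha_1(\mc L)=\alpha_2(\mc L)\qquad\text{for all }p\in(1,2)\,.
\]
Along the way we prove that the $p$-Dirichlet form is convex (Lemma \ref{lem:convex}), which was asked in \cite[Section 5]{LL}.

Let us outline the proof of \eqref{eq:main}. With $\theta=1-1/p$, the $p$-divergence behaves like a relative entropy in which the log-likelihood ratio $\ell$ is truncated at height $1/\theta$. We write the Dirichlet form as a variance with respect to harmonic measure on a strip, and derive from this a quadratic form that can be localized in $\ell$. The region $\ell\lesssim1/\theta$ is handled by a single test state. We cut out the remaining region and average it over the modular group of $\si$, after which it almost commutes with $\si$. We then slice it into windows and shift each window separately. The use of shifts is borrowed from \cite{APS,GJXZ}. Analytic families on a strip and modular averages are familiar from \cite{Beigi,SBT}.

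\subsection{Layout and notation}
Section \ref{sec:pre} contains preliminaries. Section \ref{sec:comp} proves \eqref{eq:main}, Section \ref{sec:counter} constructs the counterexample, and Section \ref{sec:disc} lists some open questions.

\begin{itemize}
\item $\mc H$ is a finite-dimensional Hilbert space, and $\norm{\cdot}_p$ is the Schatten norm on $\mc B(\mc H)$. The Hilbert--Schmidt inner product is $\langle\cdot,\cdot\rangle$, and $\Phi^\dag$ is the corresponding adjoint of a superoperator $\Phi$. For a tuple of operators we set $\norm{A}_2^2=\sum_j\norm{A_j}_2^2$.
\item $Z_-\ge0$ is the negative part of a self-adjoint $Z$, and $\Gamma_\si^s(X)=\si^{s/2}X\si^{s/2}$.
\item The letters $c$ and $C$ denote positive universal constants, which may change from line to line.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum Markov semigroup}
A QMS is primitive if $\mc P_t^\dag\rho$ converges to a fixed full-rank state $\si$ for every state $\rho$. We write its generator in the GKSL form
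\[
\mc L^\dag(\rho)=\sum_jV_j\rho V_j^*+K\rho+\rho K^*\,.
\]
Trace preservation and the invariance of $\si$ mean that
\begin{equation}\label{eq:gksl}
\sum_jV_j^*V_j+K+K^*=0\,,\qquad \sum_jV_j\si V_j^*+K\si+\si K^*=0\,.
\end{equation}
The GNS DBC holds if $\mc L$ is self-adjoint for the inner product $\tr(\si X^*Y)$. We assume it only where stated.

\subsection{Quantum entropy and Dirichlet form}
Let $p\in(1,2]$ and $\theta=1-1/p\in(0,1/2]$. Every $\rho>0$ can be written as $\rho=\Gamma_\si^\theta(h^{1-\theta})$ with $h>0$, and then $\tr(\Gamma_\si^{-\theta}\rho)^p=\tr h$. For $h\ge0$ we define
\begin{align*}
\G_\theta(h)&=-\frac{\pi}{\sin\pi\theta}\tr\Big(\Gamma_\si^{-\theta}(h^\theta)\,\mc L^\dag\big(\Gamma_\si^\theta(h^{1-\theta})\big)\Big)\,,\\
\F_\theta(h)&=\frac{\pi}{\sin\pi\theta}\Big(\tr h-\big(\tr h^{1-\theta}\si^\theta\big)^{p}\Big)\,.
\end{align*}
Up to normalization, these are the $p$-Dirichlet form and the $p$-divergence. Both are homogeneous of degree one. They are nonnegative by data processing \cite{Beigi,FL} and H\"older's inequality, respectively. For $h>0$ they extend, jointly continuously in $(\theta,h)$, to $\theta=0$:
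\[
\G_0(h)=-\tr\big(\mc L^\dag(h)(\log h-\log\si)\big)\,,\qquad \F_0(h)=D(h\|\si)-\tr h\,\log\tr h\,.
\]
Differentiating \eqref{eq:beck} at $t=0$, and using Gr\"onwall's inequality for the converse, we obtain
\begin{equation}\label{eq:kappa}
\kappa_\theta:=\inf_{h>0,\ \F_\theta(h)>0}\frac{\G_\theta(h)}{\F_\theta(h)}=\frac{4\alpha_p(\mc L)}{p}\,,\qquad 0\le\theta\le\frac12\,.
\end{equation}

For $h>0$, let $\ell=\ell_h$ be the self-adjoint superoperator
\[
\ell(\xi)=\xi\log h-(\log\si)\,\xi\,,\qquad\text{so that}\quad e^{-z\ell}\xi=\si^z\xi h^{-z}\,.
\]
Functions of $\ell$ commute with left multiplication by functions of $\si$ and with right multiplication by functions of $h$. Since $e^{-it\ell}\mi$ is unitary,
\begin{equation}\label{eq:schur}
\norm{f(\ell)\mi}_\infty\le\norm{\hat f}_{L^1}\qquad\text{whenever}\quad f(x)=\int_\R\hat f(t)e^{-itx}\,dt\,.
\end{equation}
If $h$ is a state, we write $\E_hf(\ell)=\langle h^{1/2},f(\ell)h^{1/2}\rangle$ and denote the corresponding probability by $\PP_h$. This is the law of the log-likelihood ratio of the Nussbaum--Szko{\l}a distributions \cite{NS}. The function
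\[
\psi_h(s):=\tr h^{1-s}\si^s=\E_he^{-s\ell}
\]
is convex and equals $1$ at $s=0$ and $s=1$. From $2\theta\le\sin\pi\theta\le\pi\theta$ we get
\begin{equation}\label{eq:Fpsi}
\frac{1-\psi_h(\theta)}{\theta}\le\F_\theta(h)\le\pi\,\frac{1-\psi_h(\theta)}{\theta}\,.
\end{equation}

The proof of the second part of the next lemma uses a variant of Frenkel's integral formula \cite{Frenkel}.

\begin{lemma}\label{lem:convex}
Let $0<\theta<1/2$ and $p=1/(1-\theta)$.
\begin{enumerate}
\item The map $h\mapsto\G_\theta(h)$ is convex, and $\G_\theta(h+s\si)\le\G_\theta(h)$ for $s\ge0$.
\item The map $Y\mapsto\G_\theta(Y^p)$ is convex on $\{Y>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a positive factor, $\G_\theta(h)$ is a linear function of $h$ minus $\sum_j\tr(h^\theta A_jh^{1-\theta}A_j^*)$, where $A_j=\si^{-\theta/2}V_j\si^{\theta/2}$. Lieb's concavity theorem \cite{Lieb} gives the convexity. The inequality follows from homogeneity and $\G_\theta(\si)=0$.

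(2) Let $H_Y(A)$ be the second derivative of $s\mapsto\tr(Y+sA)^p$ at $s=0$, for self-adjoint $A$. With $c_p=\sin((p-1)\pi)/\pi$, the integral representation of $y^{p-1}$ gives
\begin{equation}\label{eq:hess}
H_Y(A)=p\,c_p\int_0^\infty r^{p-1}\tr\big(A(Y+r)^{-1}\big)^2\,dr\,.
\end{equation}
Let $\mu_i$ be the eigenvalues of $(Y+r)^{-1/2}A(Y+r)^{-1/2}$. By Sylvester's law of inertia, the number $n(r,t)$ of negative eigenvalues of $Y+r+tA$ equals $\#\{i:1+t\mu_i<0\}$. Hence $\int_\R n(r,t)|t|^{-3}dt=\frac12\sum_i\mu_i^2$. Integrating in $r$, we find
\[
H_Y(A)=2c_p\int_\R\tr(Y+tA)_-^p\,\frac{dt}{|t|^3}\,.
\]
The map $\Phi_t=\Gamma_\si^{-\theta}\mc P_t^\dag\Gamma_\si^\theta$ is positive, and it contracts $\norm{\cdot}_p$ on positive operators by data processing. Since $\Phi_tZ\ge-\Phi_t(Z_-)$, we have $\tr(\Phi_tZ)_-^p\le\tr Z_-^p$. Thus $H_{\Phi_tY}(\Phi_tA)\le H_Y(A)$, so $Y\mapsto\tr Y^p-\tr(\Phi_tY)^p$ is convex. Its derivative in $t$ at $t=0$ is a positive multiple of $\G_\theta(Y^p)$.
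\end{proof}

\begin{lemma}\label{lem:floor}
Let $0<\theta<1/2$, and let $h_0>0$ satisfy $\F_\theta(h_0)>0$. There is a full-rank state $h$ with
\[
\G_\theta(h)/\F_\theta(h)\le8\,\G_\theta(h_0)/\F_\theta(h_0)
\]
such that either $\psi_h(\theta)\le1/2$ or $h^\theta\ge\si^\theta/4$.
\end{lemma}

\begin{proof}
Normalize $Y=h_0^{1/p}$ by $\tr\si^\theta Y=1$. Put $Y_s=(1-s)\si^{1/p}+sY$ and $\varphi(s)=\tr Y_s^p-1$. Then $\varphi(0)=\varphi'(0)=0$ and $\F_\theta(Y_s^p)=\pi\varphi(s)/\sin\pi\theta$. By \eqref{eq:hess}, $H_Y(A)$ is decreasing in $Y$ and homogeneous of degree $p-2$ in $Y$. Since $Y_s\ge(1-s)Y_{s/4}$, this gives $\varphi''(s)\le(1-s)^{p-2}\varphi''(s/4)$. Therefore
\[
\varphi(1)=\int_0^1(1-s)\varphi''(s)\,ds\le4\int_0^{1/4}\varphi''(s)\,ds\le16\,\varphi(1/2)\,.
\]
Lemma \ref{lem:convex}(2) gives $\G_\theta(Y_{1/2}^p)\le\frac12\G_\theta(Y^p)$. Take $h=(Y_{1/2}/N)^p$ with $N=\norm{Y_{1/2}}_p$, so that $\psi_h(\theta)=1/N$. If $N\le2$, then $h^{1/p}\ge\si^{1/p}/4$. We conclude by the operator monotonicity of $x^{p-1}$.
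\end{proof}

\begin{lemma}\label{lem:test}
Let $0\le\vt\le1/2$ and $\Lambda\ge4$ with $\vt\Lambda\le1$. For $n>0$ and $0\le T\le\mi$,
\[
\F_\vt(n)\ge\frac\Lambda4\Big(\tr nT-e^\Lambda\,(\tr n)(\tr\si T)\Big)\,.
\]
\end{lemma}

\begin{proof}
By continuity and homogeneity, we may assume $\vt>0$ and $\tr n=1$. We may also assume that $u=\tr nT$ and $v=\tr\si T$ satisfy $u>e^\Lambda v$. Data processing for the Petz quasi-entropy \cite{Petz} gives
\[
\psi_n(\vt)\le u^{1-\vt}v^\vt+(1-u)^{1-\vt}(1-v)^\vt\le ue^{-\vt\Lambda}+(1-\vt)(1-u)+\vt\,.
\]
Hence $1-\psi_n(\vt)\ge u(1-\vt-e^{-\vt\Lambda})\ge u\vt(\Lambda/2-1)\ge u\vt\Lambda/4$. Now use \eqref{eq:Fpsi}.
\end{proof}

\section{Comparison of quantum Beckner constants}\label{sec:comp}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that every primitive QMS $\mc P_t=e^{t\mc L}$ on a matrix algebra satisfies
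\[
\alpha_p(\mc L)\ge c\,\alpha_q(\mc L)\qquad\text{for all }1\le q\le p\le2\,.
\]
\end{theorem}

Throughout the section we write
\[
\theta=1-1/p\,,\qquad\vt=1-1/q\,,\qquad\delta=\theta-\vt\,,
\]
so that $0\le\vt\le\theta\le1/2$. We assume $\theta>0$. By \eqref{eq:kappa}, it suffices to show that $\kappa_\theta\ge c\,\kappa_\vt$.

\subsection{Dirichlet form and harmonic measure}
Let $\mathbb S=\{0\le\operatorname{Re}z\le1/2\}$. On $\partial\mathbb S$ we consider the measure
\[
dm_\theta(z)=\frac{\pi\,|dz|}{2\,|\sin\pi(z-\theta/2)|^2}\,,\qquad\text{where}\quad|\sin\pi(x+it)|^2=\sin^2\pi x+\sinh^2\pi t\,.
\]
It equals $\pi/\sin\pi\theta$ times the harmonic measure $\omega_\theta$ of $\mathbb S$ at the point $\theta/2$. For $h>0$ we define the tuples
\[
V(z)=(\si^{-z}V_j\si^z)_j\,,\qquad W_h(z)=h^z\,V(z)\,h^{1/2-z}\,.
\]
They are entire in $z$ and bounded on $\mathbb S$. The following identity is close in spirit to the representation of KMS-symmetric Dirichlet forms by Vernooij and Wirth \cite{VW}, and we use it only as a tool.

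\begin{lemma}\label{lem:var}
For $h>0$,
\[
\G_\theta(h)=\int_{\partial\mathbb S}\norm{W_h(z)-W_h(\theta/2)}_2^2\,dm_\theta(z)=\min_B\int_{\partial\mathbb S}\norm{W_h(z)-B}_2^2\,dm_\theta(z)\,.
\]
\end{lemma}

\begin{proof}
The function $u(z)=-2\operatorname{Re}\tr(h\si^{-z}K\si^z)$ is bounded and harmonic on $\mathbb S$. By definition,
\[
\frac{\sin\pi\theta}{\pi}\G_\theta(h)=u(\theta/2)-\norm{W_h(\theta/2)}_2^2\,.
\]
The two identities in \eqref{eq:gksl} show that $u=\norm{W_h}_2^2$ on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1/2$, respectively. Hence $u(\theta/2)=\int\norm{W_h}_2^2\,d\omega_\theta$. Since also $W_h(\theta/2)=\int W_h\,d\omega_\theta$, the right-hand side above is the variance of $W_h$ under $\omega_\theta$.
\end{proof}

Fix $h>0$ and put $B=W_h(\theta/2)$. For $\xi\in\mc B(\mc H)$ and $t\in\R$, let
\[
Z_0(t,\xi)=V(it)\,\xi-\xi\,h^{-1/2-it}Bh^{it}\,,\qquad Z_1(t,\xi)=\xi^*V(\tfrac12+it)-h^{-it}Bh^{-1/2+it}\,\xi^*\,.
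\]
For $0<\vt\le\theta$ we define the positive semidefinite quadratic form
\[
\mc Q_\vt(\xi)=\frac\pi2\int_\R\Big(\frac{\norm{Z_0(t,\xi)}_2^2}{\sinh^2\pi t+\sin^2(\pi\vt/2)}+\frac{\norm{Z_1(t,\xi)}_2^2}{\sinh^2\pi t+\cos^2(\pi\vt/2)}\Big)dt\,.
\]
We call it the form attached to $h$.

\begin{lemma}\label{lem:Q}
For all $\xi\in\mc B(\mc H)$ and $s\in\R$, the following hold.
\begin{enumerate}
\item $\G_\vt(\xi\xi^*)\le\mc Q_\vt(\xi)$, and $\G_\theta(h)=\mc Q_\theta(h^{1/2})$.
\item $\mc Q_\theta(e^{-is\theta\ell}\xi)\le e^{2\pi|s|}\mc Q_\theta(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By continuity we may assume $\xi=k^{1/2}U$ with $k>0$ and $U$ unitary. Consider the bounded antiholomorphic function
\[
A(z)=k^{1/2-\bar z}\,U\,h^{\bar z-1/2}Bh^{-\bar z}\,U^*\,k^{\bar z}\,.
\]
Direct substitution gives
\[
(W_k-A)(it)=k^{it}Z_0(t,\xi)U^*k^{-it}\,,\qquad(W_k-A)(\tfrac12+it)=k^{it}UZ_1(t,\xi)k^{-it}\,.
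\]
Thus $\mc Q_\vt(\xi)=\int\norm{W_k-A}_2^2\,dm_\vt$. The function $\langle W_k(\vt/2)-A(z),W_k(z)-W_k(\vt/2)\rangle$ is bounded, holomorphic, and zero at $\vt/2$, so its integral against $m_\vt$ vanishes. By Lemma \ref{lem:var},
\[
\mc Q_\vt(\xi)=\G_\vt(k)+\int\norm{W_k(\vt/2)-A}_2^2\,dm_\vt\ge\G_\vt(k)\,.
\]
If $\xi=h^{1/2}$ and $\vt=\theta$, then $A\equiv B$ and equality holds.

(2) Unitary invariance gives $\norm{Z_j(t,e^{-is\theta\ell}\xi)}_2=\norm{Z_j(t+s\theta,\xi)}_2$ for $j=0,1$. The weights in $\mc Q_\theta$ have the form $(\sinh^2\pi t+a^2)^{-1}$ with $\theta\le a\le1$. Their logarithmic derivatives are bounded by $2\pi/\theta$, and the claim follows.
\end{proof}

The next estimate lowers the exponent for operators that are bounded below by a multiple of $\si$.

\begin{lemma}\label{lem:lower}
For $h>0$ and $0\le\vt\le\theta$,
\[
\G_\vt\big(\Gamma_\si^\delta(h^{1-\delta})\big)\le M^2\,\G_\theta(h)\,,\qquad M:=\norm{\si^{\delta/2}h^{-\delta/2}}_\infty\,.
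\]
\end{lemma}

\begin{proof}
By continuity we may assume $\vt>0$. For $\xi=\si^{\delta/2}h^{(1-\delta)/2}$ we compute
\begin{align*}
Z_0(t,\xi)&=\si^{\delta/2}h^{-\delta/2-it}\big(W_h(\tfrac\delta2+it)-B\big)h^{it}\,,\\
Z_1(t,\xi)&=h^{-it}\big(W_h(\tfrac{1-\delta}2+it)-B\big)h^{-\delta/2+it}\si^{\delta/2}\,.
\end{align*}
The function $\Phi(z)=(W_h(z)-B)/\sin\pi(z-\theta/2)$ is holomorphic near $\mathbb S$ and decays exponentially in $\mathbb S$. Put $N(x)=\frac\pi2\int_\R\norm{\Phi(x+it)}_2^2\,dt$. By Cauchy's and Plancherel's theorems, $N$ is a positive mixture of exponentials in $x$, so it is convex on $[0,1/2]$.

On the line $\operatorname{Re}z=\delta/2$ we have $|\sin\pi(z-\theta/2)|^2=\sinh^2\pi t+\sin^2(\pi\vt/2)$. On the line $\operatorname{Re}z=(1-\delta)/2$ we have
\[
|\sin\pi(z-\theta/2)|^2=\sinh^2\pi t+\cos^2\big(\pi(\delta+\theta)/2\big)\le\sinh^2\pi t+\cos^2(\pi\vt/2)\,.
\]
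Lemmas \ref{lem:Q}(1) and \ref{lem:var} now give
\[
\G_\vt(\xi\xi^*)\le\mc Q_\vt(\xi)\le M^2\big(N(\tfrac\delta2)+N(\tfrac{1-\delta}2)\big)\le M^2\big(N(0)+N(\tfrac12)\big)=M^2\G_\theta(h)\,.\qedhere
\]
\end{proof}

\subsection{The bulk of the log-likelihood ratio}
In this subsection and the next we assume
\[
\theta\le1/256\,,\qquad\text{and we set}\qquad L=\frac1{8\theta}\,.
\]

\begin{proposition}\label{prop:bulk}
If $h$ is a state with $h^\theta\ge\si^\theta/4$, then
\[
\kappa_\vt\big(1-\psi_h(\theta)\big)\le8\theta\,\G_\theta(h)+2\kappa_\vt\,\PP_h(\ell>L)\,.
\]
\end{proposition}

\begin{proof}
Let $\xi=\si^{\delta/2}h^{(1-\delta)/2}$. Since $h^\delta\ge\si^\delta/4$, Lemma \ref{lem:lower} gives $\G_\vt(\xi\xi^*)\le4\G_\theta(h)$. We claim that
\begin{equation}\label{eq:bulkent}
\F_\vt(\xi\xi^*)\ge-\psi_h'(2\theta)\,.
\end{equation}
By continuity we may assume $\vt>0$. Put $\beta=q-1=\vt/(1-\vt)$. The Araki--Lieb--Thirring inequality \cite{Araki} and H\"older's inequality give
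\[
\big(\tr(\xi\xi^*)^{1-\vt}\si^\vt\big)^q\le\norm{\si^{\beta/2}\xi}_{2/q}^2\le\norm{\si^{\beta/2}\xi h^{-\beta/2}}_2^2\,\norm{h^{\beta/2}}_{2/\beta}^2=\psi_h(\delta+\beta)\,.
\]
Moreover, $\tr\xi\xi^*=\psi_h(\delta)$ and $\delta+\beta=\theta+\vt\beta\le2\theta$. By convexity, $\psi_h(\delta)-\psi_h(\delta+\beta)\ge-\beta\psi_h'(2\theta)$. Since $\pi\beta\ge\sin\pi\vt$ and $\F_\vt\ge0$, this proves \eqref{eq:bulkent}. Consequently
\begin{equation}\label{eq:bulk1}
-\kappa_\vt\,\psi_h'(2\theta)\le4\,\G_\theta(h)\,.
\end{equation}

Next, consider the scalar functions
\[
e(x)=e^{-x}-1+x\,,\qquad\phi(x)=\theta e(x)-e(\theta x)\,,\qquad\chi(x)=e(x)-x(1-e^{-2\theta x})\,.
\]
Since $\E_he^{-\ell}=1$, we have $\E_h\phi(\ell)=1-\psi_h(\theta)$ and $\E_h\chi(\ell)=-\psi_h'(2\theta)$. For $x\le L$ we have $x(1-e^{-2\theta x})\le e(x)/2$. For $x\le0$ this follows by comparing power series. For $0\le x\le L$ it follows from $x^2\le(2+x)e(x)$ and $2\theta(2+L)\le1/2$. Hence $\phi\le\theta e\le2\theta\chi$ on $(-\infty,L]$. On $(L,\infty)$ we have $\phi\le1$ and $\chi\ge-1$. Altogether $\phi\le2\theta\chi+2\cdot1_{(L,\infty)}$. Taking expectations and using \eqref{eq:bulk1} completes the proof.
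\end{proof}

\subsection{The tail of the log-likelihood ratio}
We first treat states that vary slowly under the modular group of $\si$.

\begin{lemma}\label{lem:slow}
Let $k$ be a full-rank state such that
\begin{equation}\label{eq:slow}
\si^{i\theta s}k\,\si^{-i\theta s}\le e^{8|s|}\,k\qquad\text{for all }s\in\R\,.
\end{equation}
Then $\kappa_\vt\,\PP_k(\ell_k>L/2)\le C\theta\,\G_\theta(k)+C\theta\,\kappa_\vt$.
\end{lemma}

\begin{proof}
In this proof $\ell=\ell_k$, and $\mc Q_\theta$ is the form attached to $k$. We will use the formula
\begin{equation}\label{eq:fourier}
f(\theta\ell-r)=\int_\R\hat f(s)\,e^{isr}\,e^{-is\theta\ell}\,ds\,,\qquad r\in\R\,.
\end{equation}

\emph{Step 1: windows.} Let $\gamma(y)=e^{-y^2/2}$ and $\xi_r=\gamma(\theta\ell-r)k^{1/2}$. Then $\xi_r=a_rk^{1/2}$, where $a_r=\gamma(\theta\ell-r)\mi$ is a contraction by \eqref{eq:schur}. By \eqref{eq:fourier}, Plancherel's theorem and Lemma \ref{lem:Q},
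\[
\int_\R\G_\theta(\xi_r\xi_r^*)\,dr\le\int_\R\mc Q_\theta(\xi_r)\,dr=2\pi\int_\R|\hat\gamma(s)|^2\,\mc Q_\theta(e^{-is\theta\ell}k^{1/2})\,ds\le C\,\G_\theta(k)\,.
\]

\emph{Step 2: shifts.} Put $r_0=1/16=\theta L/2$. For $r\ge r_0$ we define
\[
S_r=e^{(r-r_0)/\theta}\ge1\,,\qquad k_r=\xi_r\xi_r^*+S_r\si\,,\qquad n_r=S_r^\delta\,\Gamma_\si^\delta(k_r^{1-\delta})\,.
\]
Since $k_r^\delta\ge S_r^\delta\si^\delta$, Lemmas \ref{lem:lower} and \ref{lem:convex}(1) give $\G_\vt(n_r)\le\G_\theta(k_r)\le\G_\theta(\xi_r\xi_r^*)$. Therefore
\begin{equation}\label{eq:shift}
\kappa_\vt\int_{r_0}^\infty\F_\vt(n_r)\,dr\le C\,\G_\theta(k)\,.
\end{equation}
H\"older's inequality gives $\tr n_r\le S_r^\delta(1+S_r)^{1-\delta}\le2S_r$. Operator monotonicity and Hansen's inequality \cite{Hansen} give $k_r^{1-\delta}\ge(a_rka_r^*)^{1-\delta}\ge a_rk^{1-\delta}a_r^*$. Hence $n_r\ge\eta_r\eta_r^*$, where
\[
\eta_r=S_r^{\delta/2}e^{-\delta\ell/2}\xi_r=\gamma_1(\theta\ell-r)k^{1/2}\,,\qquad\gamma_1(y)=e^{-\frac{\delta}{2\theta}(y+r_0)}\gamma(y)\,.
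\]
Note that $|\hat\gamma_1(s)|\le Ce^{-s^2/2}$ and that $\gamma_1\ge c$ on $[-1,1]$, because $0\le\delta\le\theta$.

\emph{Step 3: tests.} Fix a smooth real function $b$ supported in $[-1/64,1/64]$, with $b(0)\ne0$ and $\norm{\hat b}_{L^1}\le1$. Then $R_r=b(\theta\ell-r)\mi$ is a contraction, and
\[
\tr\si R_rR_r^*=\E_k\big[e^{-\ell}\,b(\theta\ell-r)^2\big]\le e^{-(r-1/64)/\theta}\,\E_k\,b(\theta\ell-r)^2\,.
\]
We apply Lemma \ref{lem:test} with $T=R_rR_r^*$ and $\Lambda=1/(64\theta)$, and integrate in $r$. This yields
\begin{equation}\label{eq:tests}
256\,\theta\int_{r_0}^\infty\F_\vt(n_r)\,dr\ge\int_{r_0}^\infty\norm{R_r^*\eta_r}_2^2\,dr-Ce^{-1/(32\theta)}\,.
\end{equation}

\emph{Step 4: almost commutativity.} By \eqref{eq:slow} and the operator monotonicity of the logarithm,
\[
\norm{\si^{i\theta v}(\log k)\si^{-i\theta v}-\log k}_\infty\le8|v|\,.
\]
Hence $\norm{[\si^{i\theta v},k^{-i\theta s}]}_\infty\le8\theta|s||v|$. For the unitaries $u_s=\si^{i\theta s}k^{-i\theta s}$ this reads
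\[
\norm{u_{-s}^*u_{v-s}-u_v}_\infty\le8\theta|s||v|\,.
\]
Since $b$ is real, \eqref{eq:fourier} gives
\[
R_r^*\eta_r-(b\gamma_1)(\theta\ell-r)k^{1/2}=\int_\R e^{ivr}\int_\R\hat b(s)\hat\gamma_1(v-s)\big(u_{-s}^*u_{v-s}-u_v\big)k^{1/2}\,ds\,dv\,.
\]
By Plancherel's theorem, the squared Hilbert--Schmidt norm of this difference has integral at most $C\theta^2$ over $r\in\R$. Therefore
\[
\int_{r_0}^\infty\norm{R_r^*\eta_r}_2^2\,dr\ge\frac12\,\E_k\int_{r_0}^\infty(b\gamma_1)^2(\theta\ell-r)\,dr-C\theta^2\ge c\,\PP_k(\theta\ell>r_0)-C\theta^2\,.
\]
Combining this with \eqref{eq:shift} and \eqref{eq:tests} proves the lemma.
\end{proof}

Averaging a general state over the modular group may destroy most of its divergence from $\si$. We avoid this by extracting the tail before we average.

\begin{proposition}\label{prop:tail}
For every full-rank state $h$,
\[
\kappa_\vt\,\PP_h(\ell>L)\le C\theta\,\G_\theta(h)+C\theta\,\kappa_\vt\big(1-\psi_h(\theta)\big)\,.
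\]
\end{proposition}

\begin{proof}
Here $\ell=\ell_h$, and $\mc Q_\theta$ is the form attached to $h$. We may assume $\PP_h(\ell>L)>0$.

\emph{Step 1: extraction.} Define
\[
\xi=g(\theta\ell)h^{1/2}\,,\qquad g(y)=1-\frac{\sin y}{y}=\frac12\int_{-1}^1(1-e^{-isy})\,ds\,,\qquad\xi_+=1_{(L,\infty)}(\ell)\,\xi\,.
\]
By Lemma \ref{lem:Q} and the triangle inequality, $\mc Q_\theta(\xi)\le C\,\G_\theta(h)$. We have $|g(y)|\le C|1-e^{-y}|$ on $\R$ and $g\ge c$ on $(1/8,\infty)$. Since $\psi_h(2\theta)\le1$, it follows that
\begin{equation}\label{eq:mass}
\norm{\xi}_2^2\le C\big(1-2\psi_h(\theta)+\psi_h(2\theta)\big)\le C\big(1-\psi_h(\theta)\big)\,,\qquad\norm{\xi_+}_2^2\ge c\,\PP_h(\ell>L)\,.
\end{equation}

\emph{Step 2: the tail lives on a small subspace.} Let $P_n$, $n\ge0$, be the spectral projection of $\si$ on $(e^{-n-1},e^{-n}]$. Let $\Pi_n\le P_n$ be the range projection of $P_n\xi_+$, and put $\Pi=\sum_n\Pi_n$. Then $\Pi\xi_+=\xi_+$. Hence $\norm{\xi_+}_2^2=\langle\xi_+,\Pi\xi\rangle$, which gives $\norm{\Pi\xi}_2\ge\norm{\xi_+}_2$. Since $\Pi$ commutes with every $P_n$, we also have $\norm{[\Pi,\log\si]}_\infty\le1$.

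Let $(e_i)$ be an orthonormal eigenbasis of $h$ with eigenvalues $h_i$. The vector $\xi_+e_i$ lies in the spectral subspace $\{\si<e^{-L}h_i\}$. So the rank of $\Pi_n$ is at most $\#\{i:e^{-n}<e^{1-L}h_i\}$. Summing a geometric series for each $i$, we obtain
\begin{equation}\label{eq:small}
\tr\si\Pi\le\sum_ne^{-n}\operatorname{rank}\Pi_n\le\sum_i\frac{e^{1-L}h_i}{1-e^{-1}}\le5e^{-L}\,.
\end{equation}

\emph{Step 3: modular averaging.} Let
\[
k_0=\int_\R4e^{-8|s|}\,\si^{i\theta s}\xi\xi^*\si^{-i\theta s}\,ds\,,\qquad k=\frac12\Big(\frac{k_0}{\norm{\xi}_2^2}+\si\Big)\,.
\]
Then $k$ is a full-rank state that satisfies \eqref{eq:slow}. Lemmas \ref{lem:convex}(1) and \ref{lem:Q}, together with $8>2\pi$, give
\begin{equation}\label{eq:avgG}
\norm{\xi}_2^2\,\G_\theta(k)\le\G_\theta(k_0)\le\int_\R4e^{-8|s|}\mc Q_\theta(e^{-is\theta\ell}\xi)\,ds\le C\,\G_\theta(h)\,.
\end{equation}
Since $\norm{\si^{-i\theta s}\Pi\si^{i\theta s}-\Pi}_\infty\le\theta|s|$, we also have
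\begin{equation}\label{eq:avgPi}
\norm{\xi_+}_2^2\le\norm{\Pi\xi}_2^2\le\tr k_0\Pi+\theta\norm{\xi}_2^2\le\norm{\xi}_2^2\,(2\tr k\Pi+\theta)\,.
\end{equation}

\emph{Step 4: conclusion.} Let $w(x)=\min\{1,e^{L/2-x}\}$ and
\[
f(x)=e^{x/2}w(x)=e^{L/4}e^{-|x-L/2|/2}\,.
\]
Then $w(\ell_k)k^{1/2}=\si^{1/2}\,(f(\ell_k)\mi)$, and $\norm{f(\ell_k)\mi}_\infty\le e^{L/4}$ by \eqref{eq:schur}. We split $k^{1/2}$ according to $1=(1-w)+w$ and use \eqref{eq:small}:
\[
\tr k\Pi=\norm{\Pi k^{1/2}}_2^2\le2\,\PP_k(\ell_k>L/2)+2e^{L/2}\tr\si\Pi\le2\,\PP_k(\ell_k>L/2)+C\theta\,.
\]
By \eqref{eq:avgPi}, Lemma \ref{lem:slow} and \eqref{eq:avgG}, it follows that
\[
\kappa_\vt\norm{\xi_+}_2^2\le C\theta\,\G_\theta(h)+C\theta\,\kappa_\vt\norm{\xi}_2^2\,.
\]
The estimates \eqref{eq:mass} finish the proof.
\end{proof}

\subsection{Proof of the main theorem and applications}

\begin{proof}[Proof of Theorem \ref{thm:main}]
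First let $\theta\le1/256$, and let $h$ be a state as in Lemma \ref{lem:floor}. If $\psi_h(\theta)\le1/2$, then $\PP_h(\ell\le L)\le e^{1/8}\psi_h(\theta)<2/3$, so that $1-\psi_h(\theta)\le3\PP_h(\ell>L)$. Otherwise Proposition \ref{prop:bulk} applies. In both cases, Proposition \ref{prop:tail} yields
\[
\kappa_\vt\big(1-\psi_h(\theta)\big)\le C_0\theta\,\G_\theta(h)+C_0\theta\,\kappa_\vt\big(1-\psi_h(\theta)\big)
\]
with a universal constant $C_0$. If $\theta\le\theta_0:=\min\{1/256,1/(2C_0)\}$, the last term can be absorbed on the left, and \eqref{eq:Fpsi} gives $\kappa_\vt\F_\theta(h)\le2\pi C_0\G_\theta(h)$. By Lemma \ref{lem:floor},
\[
\kappa_\theta\ge\frac{\kappa_\vt}{16\pi C_0}\,,\qquad0\le\vt\le\theta\le\theta_0\,.
\]

Now let $\theta>\theta_0$, and put $\theta'=\max\{\theta_0,\vt\}\le\theta$. The densities of $m_\theta$ and $m_{\theta'}$ differ by a factor of at most $\theta_0^{-2}$. Hence Lemma \ref{lem:var} gives $\G_{\theta'}\le\theta_0^{-2}\G_\theta$. The function $(1-\psi_h(s))/s$ is nonincreasing, so \eqref{eq:Fpsi} gives $\F_\theta\le\pi\F_{\theta'}$. Thus $\kappa_\theta\ge\theta_0^2\kappa_{\theta'}/\pi$. Finally, either $\theta'=\vt$, or $\theta'=\theta_0$ and the first case applies to the pair $(\vt,\theta_0)$.
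\end{proof}

\begin{corollary}\label{cor:equiv}
Every primitive QMS satisfies
\[
c\,\alpha_1(\mc L)\le\inf_{1<p\le2}\alpha_p(\mc L)\le\alpha_1(\mc L)\,.
\]
Under the GNS DBC, $\alpha_p(\mc L)\ge\max\{c\,\alpha_1(\mc L),\frac{p-1}{p}\lambda(\mc L)\}$ for all $p\in(1,2]$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:kappa} and the continuity of $\G_\theta(h)$ and $\F_\theta(h)$ at $\theta=0$. The lower bounds are Theorem \ref{thm:main} and \eqref{eq:LL}.
\end{proof}

\begin{example}\label{ex:dep}
Let $\mc L$ be the sum of the depolarizing generators $X\mapsto\tr(\si_iX)\mi-X$ on the factors of $\mc H_1\otimes\cdots\otimes\mc H_n$, with arbitrary full-rank states $\si_i$. Then $\lambda=1$, and $\alpha_1\ge1/4$ by \cite{BDR}. Hence $\alpha_p\ge c/4$ for all $p\in[1,2]$, whatever $n$ and the states $\si_i$ are. As $p\to1$, the bound \eqref{eq:LL} is only of order $1/\log\si_{\min}^{-1}$. In the same way, lower bounds on the MLSI constant of quantum spin systems, such as those in \cite{CRS,KACR}, pass to all Beckner constants with no further dependence on the volume.
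\end{example}

\section{Failure of the sharp comparison}\label{sec:counter}

We now show that the constant in Theorem \ref{thm:main} cannot be $1$.

\begin{theorem}\label{thm:counter}
There is a primitive QMS on $\mc B(\mathbb C^2\otimes\mathbb C^2)$ satisfying the GNS DBC such that $\alpha_1(\mc L)=\alpha_2(\mc L)=1/2$ and $\alpha_p(\mc L)<1/2$ for every $p\in(1,2)$.
\end{theorem}

The idea is to choose the eigenspace of the spectral gap so that the cubic Taylor term of $\mc F_{p,\si}$ vanishes on it for $p=1$, but for no $p\in(1,2)$.

\subsection{The semigroup}
Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices. For small $\ep>0$ we put
\[
\si_\ep=\frac{\diag(e^\ep,e^{-\ep})}{2\cosh\ep}\otimes\frac{\mi}{2}\,,\qquad m(s)=s\coth(s\ep)\,,\qquad r_\theta=\frac{m(1-\theta)-m(\theta)}{1-2\theta}\quad(0\le\theta<\tfrac12)\,.
\]
Thus $r_\theta$ is the mean of $m'$ over $[\theta,1-\theta]$, and $r_0=\coth\ep-1/\ep$. The function $m'(s)=\frac23\ep s-\frac4{45}(\ep s)^3+\cdots$ is strictly concave on $[0,1]$ when $\ep$ is small. Hence
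\begin{equation}\label{eq:r}
r_\theta>r_0\qquad\text{for all }\theta\in(0,1/2)\,.
\end{equation}
Let $\mc V_\ep$ be the span of $X_0$, $A$ and $A^*$, where
\[
X_0=\diag(1-r_0,\,-1-r_0)\otimes\mathsf Z\,,\qquad A=|0\rangle\langle1|\otimes(\mi+\ep\mathsf Z)\,.
\]
Let $E_\ep(X)=\tr(\si_\ep X)\mi$, and let $P_\ep$ be the GNS-orthogonal projection onto $\mc V_\ep$. We define
\[
\mc L_\ep=\mu E_\ep+(\mu-1)P_\ep-\mu\,\mathrm{id}\,,\qquad\mu=\frac{29}{20}\,.
\]
All these objects extend continuously to $\ep=0$. There $\mc V_0$ is spanned by the anticommuting Pauli operators $\mathsf X\otimes\mi$, $\mathsf Y\otimes\mi$ and $\mathsf Z\otimes\mathsf Z$.

The space $\mc V_\ep$ is orthogonal to $\mi$, closed under adjoints, and invariant under the modular group of $\si_\ep$. Its GNS and KMS orthogonal complements therefore coincide, and $P_\ep$ preserves self-adjointness. At $\ep=0$, the map $\mu E_0+(\mu-1)P_0$ has the form $X\mapsto\sum_Wc_WWXW$, where $W$ runs over the $16$ Pauli operators and $16c_W\ge\mu-3(\mu-1)>0$. Its Choi matrix is thus positive definite, and this persists for small $\ep$. So $\mc L_\ep$ generates a primitive QMS with the GNS DBC. The eigenvalues of $-\mc L_\ep$ are $0$, $1$ and $\mu$, so $\alpha_2=1/2$.

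We write a relative density as $\Gamma_{\si_\ep}^{-1}\rho=\mi+x+y$, where $x\in\mc V_\ep$ and $y$ is orthogonal to $\mi$ and $\mc V_\ep$. Under the semigroup it evolves as $\mi+e^{-t}x+e^{-\mu t}y$. We have $\alpha_p\ge1/2$ if and only if
\[
\Psi_{p,\ep}(x,y):=-\frac{d}{dt}\Big|_{t=0}\mc F_{p,\si_\ep}(\mc P_t^\dag\rho)-2\mc F_{p,\si_\ep}(\rho)
\]
is nonnegative for all full-rank $\rho$. If $\mc F_p^{(i,j)}$ denotes the Taylor term of $\mc F_{p,\si_\ep}$ of bidegree $(i,j)$ in $(x,y)$, then near the origin
\begin{equation}\label{eq:taylor}
\Psi_{p,\ep}=\sum_{i+j\ge2}(i+\mu j-2)\,\mc F_p^{(i,j)}\,.
\end{equation}

\begin{lemma}\label{lem:cubic}
For small $\ep>0$, the term $\mc F_p^{(3,0)}$ vanishes identically if $p=1$, and it does not if $1<p<2$.
\end{lemma}

\begin{proof}
Let $x=tX_0+zA+\bar zA^*$ with $t\in\R$ and $z\in\mathbb C$. The matrix $\Gamma_{\si_\ep}^{1/p}(\mi+x)$ is the direct sum over $j=\pm1$ of the blocks
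\[
\begin{pmatrix}y_0\,(1+jt(1-r_0))&\sqrt{y_0y_1}\,(1+j\ep)z\\ \sqrt{y_0y_1}\,(1+j\ep)\bar z&y_1\,(1-jt(1+r_0))\end{pmatrix},
\]
where $y_0>y_1$ are the two eigenvalues of $\si_\ep^{1/p}$. Let $d_p(a,b)=\frac{a^{p-1}-b^{p-1}}{(p-1)(a-b)}$, with $d_1$ defined as the limit. Expanding in $z$, we see that $\mc F_{p,\si_\ep}$ equals an even function of $t$ plus
\[
y_0y_1|z|^2\sum_{j=\pm1}(1+j\ep)^2\,d_p\big(y_0(1+jt(1-r_0)),\,y_1(1-jt(1+r_0))\big)+O(|z|^4)\,.
\]
With $u=\frac12\log(a/b)$, we have $d_p(a,b)=(ab)^{(p-2)/2}\frac{\sinh(p-1)u}{(p-1)\sinh u}$. At $(a,b)=(y_0,y_1)$ we have $u=(1-\theta)\ep$, where $\theta=1-1/p$, and so
\[
a\,\partial_a\log d_p=\frac{p-2}{2}(1+r_\theta)\,,\qquad b\,\partial_b\log d_p=\frac{p-2}{2}(1-r_\theta)\,.
\]
Therefore
\[
\mc F_p^{(3,0)}(x)=4\ep\,(p-2)\,(r_\theta-r_0)\,y_0y_1\,d_p(y_0,y_1)\,t|z|^2\,,
\]
and the claim follows from \eqref{eq:r}.
\end{proof}

\subsection{The modified log-Sobolev constant}

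\begin{lemma}\label{lem:base}
At $\ep=0$, we have $\Psi_{1,0}(x,y)\ge c\,(\norm{x}_2^4+\norm{y}_2^2)$ for all full-rank $\rho$.
\end{lemma}

\begin{proof}
In this proof, $D(f\|g)=\tau(f\log f-f\log g)$ is computed with the normalized trace $\tau=\tr/4$. By anticommutativity, $x=t\Sigma$, where $\Sigma\in\mc V_0$ is a self-adjoint unitary of trace zero. Let $E$ be the trace-preserving conditional expectation onto $\operatorname{span}\{\mi,\Sigma\}$. Put $f=\mi+x+y$ and $f_0=Ef=\mi+t\Sigma$, so that $|t|<1$. Since $-\mc L_0f=(f-\mi)+(\mu-1)(f-f_0)$,
\[
\Psi_{1,0}=D(\mi\|f)-D(f\|\mi)+(\mu-1)\big(D(f\|f_0)+D(f_0\|f)\big)\,.
\]
We have $D(f\|\mi)=D(f\|f_0)+D(f_0\|\mi)$ and $D(\mi\|f)=D(\mi\|f_0)+\tau(\Omega)$, where $\Omega=\log f_0-E\log f\ge0$. Moreover, $D(f_0\|f)=\tau(f_0\Omega)\le2\tau(\Omega)$, and
\[
D(\mi\|f_0)-D(f_0\|\mi)=\sum_{n\ge1}\Big(\frac1{2n}-\frac1{2n(2n-1)}\Big)t^{2n}\ge\frac{t^4}{6}\,.
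\]
Consequently
\begin{equation}\label{eq:base1}
\Psi_{1,0}\ge\frac{t^4}{6}+\Big(\mu-\frac12\Big)D(f_0\|f)-(2-\mu)D(f\|f_0)\,.
\end{equation}

To compare the last two terms, we use the Hessian of the entropy, as in \cite{GR}. Let $f_s=f_0+sy$ and $\varphi(s)=\int_0^\infty\tau\big[(y(f_s+r)^{-1})^2\big]dr$. Taylor's formula gives
\[
D(f\|f_0)=\int_0^1(1-s)\varphi(s)\,ds\,,\qquad D(f_0\|f)=\int_0^1s\,\varphi(s)\,ds\,.
\]
Pinching onto the two eigenspaces of $\Sigma$, each of dimension two, shows that $f\le4f_0$. Hence $f_s/(1+3s)$ is nonincreasing in $s$. The integral defining $\varphi$ is decreasing and homogeneous of degree $-1$ in $f_s$, so $(1+3s)\varphi(s)$ is nondecreasing. Chebyshev's integral inequality now gives
\[
D(f_0\|f)\ge\frac{\int_0^1\frac{s}{1+3s}\,ds}{\int_0^1\frac{1-s}{1+3s}\,ds}\,D(f\|f_0)=\frac{3-\log4}{4\log4-3}\,D(f\|f_0)\ge\frac35\,D(f\|f_0)\,.
\]
With $\mu=29/20$, \eqref{eq:base1} becomes $\Psi_{1,0}\ge t^4/6+D(f\|f_0)/50$. Pinsker's inequality completes the proof.
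\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\ep>0$ be small and $1<p<2$. By \eqref{eq:taylor},
\[
\Psi_{p,\ep}(sx,0)=s^3\mc F_p^{(3,0)}(x)+O(s^4)\,.
\]
By Lemma \ref{lem:cubic}, this is negative for a suitable $x$ and a small $s$ of suitable sign. Hence $\alpha_p<1/2$. For $p=1$, the same expansion shows that $\alpha_1\le1/2$. It remains to prove that $\Psi_{1,\ep}\ge0$ for small $\ep$.

\emph{Near the invariant state.} The Hessian of the relative entropy at $\si_\ep$ is given by the Bogoliubov--Kubo--Mori inner product. The generator $\mc L_\ep$ is self-adjoint for it by \cite[Theorem 2.9]{CM}, so $\mc F_1^{(1,1)}=0$. By \eqref{eq:taylor} and Lemma \ref{lem:cubic}, the Taylor series of $\Psi_{1,\ep}$ then contains only terms of bidegree $(i,j)$ with $i+2j\ge4$. The same holds for $\ep=0$, by continuity.

We identify the spaces of $x$ and $y$ with those at $\ep=0$ by means of $P_\ep$ and $\mathrm{id}-E_\ep-P_\ep$. Then $\Psi_{1,\ep}\to\Psi_{1,0}$ in $C^4$ on a fixed ball around the origin. On this ball, Taylor's theorem gives
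\[
|\Psi_{1,\ep}-\Psi_{1,0}|\le o(1)\,\big(\norm{x}_2^4+\norm{y}_2^2\big)\qquad\text{as }\ep\to0\,.
\]
By Lemma \ref{lem:base}, $\Psi_{1,\ep}\ge0$ on the ball for all small $\ep$.

\emph{Away from the invariant state.} Let $I_\ep$ be the entropy production $\G_0$ of $\mc L_\ep$. Suppose that $\ep_n\to0$, and that full-rank states $\rho_n$ satisfy $I_{\ep_n}(\rho_n)<2D(\rho_n\|\si_{\ep_n})$. After passing to a subsequence, $\rho_n\to\rho$, and $\rho\ne\si_0$ by the previous step. Letting $\theta\to0$ in Lemma \ref{lem:convex}(1), we see that
\[
I_{\ep_n}\big((1-s)\rho_n+s\si_{\ep_n}\big)\le I_{\ep_n}(\rho_n)\,,\qquad0<s<1\,.
\]
Put $\rho^s=(1-s)\rho+s\si_0$. Letting $n\to\infty$ and using Lemma \ref{lem:base}, we obtain
\[
2D(\rho\|\si_0)\ge I_0(\rho^s)\ge2D(\rho^s\|\si_0)+c\,\norm{\rho^s-\si_0}_2^4\,.
\]
As $s\to0$, this contradicts $\rho\ne\si_0$.
\end{proof}

\section{Conclusions and discussion}\label{sec:disc}

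We have shown that the Beckner constants of a primitive QMS are increasing in $p\in[1,2]$ up to a universal factor, and that this factor cannot be removed even under the GNS DBC. Two questions remain open.

\begin{itemize}
\item Our proof gives a small value of $c$, and Theorem \ref{thm:counter} shows only that the best value is less than $1$. We do not know the infimum of $\alpha_p(\mc L)/\alpha_1(\mc L)$ over all primitive QMS with $\alpha_1(\mc L)>0$, nor whether it tends to $1$ as $p\to1^+$.
\item Our argument does not cover the non-primitive Beckner's inequality of \cite[Appendix C]{LL}. There the reference state depends on the input, and the test states of Proposition \ref{prop:tail} need not be far from their own equilibria.
\end{itemize}

\end{document}
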